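\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{nota}{Notation}
\newtheorem{exs}[prop]{Examples}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dual}{\check P}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Recognising a spherical shell by its Reeb periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study holomorphic lines in a minimal $4$-dimensional symplectic cobordism that has the unit sphere in $\C^2$ among its convex boundary components. We prove that the concave boundary carries a closed Reeb orbit of period less than $\pi/2$, unless the cobordism is the standard ball or that ball with a star-shaped domain removed. The constant is optimal, and it is half the constant in the ball theorem of Geiges and Zehmisch. The concave boundary is not assumed to be connected, tight, fillable or non-degenerate. Applications concern the topology of cobordisms, hypersurfaces of contact type and symplectic capacities. In every dimension, we show that a Liouville domain in the unit ball without Reeb orbits of period less than $\pi/2$ is contractible.
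\end{abstract}

\subjclass[2020]{53D35; 37J46, 57R17}

\maketitle

\section{Introduction}

Hofer~\cite{hofe93} showed how to extract a periodic Reeb orbit from a diverging family of holomorphic curves. Geiges and Zehmisch~\cite{geze13} turned this into a quantitative alternative, the \emph{ball theorem}: a minimal symplectic $4$-manifold with the unit sphere $S^3\subset\C^2$ as a convex boundary component is a ball, or else its concave boundary has a closed Reeb orbit of period at most~$\pi$. The region between two concentric spheres shows that $\pi$ cannot be lowered in this statement.

In this paper we show that such regions are essentially the only reason why the constant is so large. Call the complement of a symplectically embedded star-shaped domain in the unit ball a \emph{shell}. Our main result, the `shell theorem', says that a cobordism other than a ball or a shell has a closed Reeb orbit of period less than $\pi/2$ in its concave boundary. This bound is sharp, even for connected boundaries.

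The ball theorem has been refined before in several directions. In~\cite{geze12}, Geiges and Zehmisch pass to higher dimensions and obtain a nullhomologous Reeb link of total action less than~$\pi$. This link may consist of a single orbit. Cioba and Wendl~\cite{ciwe20} show that, for exact cobordisms and non-degenerate contact forms, there is an unknotted orbit of self-linking number~$-1$. Closest to our result is the work of Zehmisch~\cite[Section~2]{zehm13}. He proves that the shortest periods on the boundaries of two disjoint Liouville domains in the unit ball add up to less than~$\pi$. He also obtains the bound $\pi/2$ for codisc bundles of metrics without contractible closed geodesics. In these two situations it is known in advance that at least two orbits must appear. We show that this always happens, balls and shells apart.

Here are some consequences.
\begin{itemize}
\item[-] An overtwisted concave boundary always has an orbit of period less than~$\pi/2$.
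\item[-] A contact type hypersurface in the unit ball of $\R^4$ without such an orbit bounds a domain symplectomorphic to a star-shaped one.
\item[-] For all other hypersurfaces in $\R^4$, the estimate in~\cite{geze13} of the shortest period by the diameter improves by a factor of two.
\item[-] Hypersurfaces other than $S^3$ define a capacity equal to $\pi/2$ on the ball and to $\pi$ on the cylinder.
\end{itemize}

Like McDuff~\cite{mcdu91} and Geiges--Zehmisch~\cite{geze12}, we cap off the convex sphere and work with holomorphic spheres, here called lines. We also use Gromov's idea~\cite{grom85} of regarding lines as points of a dual plane, and degree arguments in the tradition of the Eliashberg--Floer--McDuff theorem~\cite{mcdu91}. The moduli space of lines is not compact, and in the absence of a filling its usual evaluation maps need not have a degree. The new ingredient is that, if there are no short orbits, a line can descend into the concave end only along a single round disc. This allows us to select one point on every line in such a way that the resulting map is \emph{proper} and of degree~$\pm1$. The topology of the cobordism can be read off from this map. In the last step we use the Poincar\'e conjecture and a gauge-theoretic obstruction to overtwistedness that goes back to Mrowka and Rollin~\cite{mrro06}.

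Section~\ref{s:thms} contains the statement of the shell theorem, its exact variant, and examples showing that both are sharp. Corollaries are derived in Section~\ref{s:cors}. In Section~\ref{s:proof} we prove the theorems, assuming a compactness result. That result is established in Section~\ref{s:compact}, using the energy estimate of Section~\ref{s:energy}. Section~\ref{s:higher} treats Liouville domains of arbitrary dimension.

\section{The shell theorems}\label{s:thms}

Let $D^4\subset\C^2$ be the closed unit ball, with the forms $\lambda_{\st}=\frac12\sum_j(x_j\,\rmd y_j-y_j\,\rmd x_j)$ and $\omega_{\st}=\rmd\lambda_{\st}$. The induced contact structure on $S^3=\partial D^4$ is denoted by~$\xi_{\st}$. Let $(M_\pm,\xi_\pm=\ker\alpha_\pm)$ be closed contact $3$-manifolds, possibly empty or disconnected, with their contact orientations. We consider compact connected symplectic $4$-manifolds $(W,\omega)$ subject to the hypotheses of~\cite{geze13}:
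\begin{itemize}
\item[(C1)] No symplectically embedded sphere in $W$ has self-intersection~$-1$.
\item[(C2)] For the orientation given by $\omega^2$ we have $\partial W=\overline M_-\sqcup M_+\sqcup S^3$.
\item[(C3)] $\omega|_{TM_-}=\rmd\alpha_-$.
\item[(C4)] $\omega|_{\xi_+}>0$.
\item[(C5)] $S^3$ has a collar in $W$ symplectomorphic to a collar of $S^3$ in $(D^4,\omega_{\st})$.
\end{itemize}
By (C2) and (C3), there is a collar $[0,\varepsilon)\times M_-$ on which $\omega=\rmd(\rme^s\alpha_-)$. If $\omega=\rmd\lambda$ with $\lambda|_{TM_-}=\alpha_-$, we choose the collar such that $\lambda=\rme^s\alpha_-$ on it.

\begin{nota}
For a contact form $\alpha$, let $\inf(\alpha)$ be the infimum of the periods of its closed Reeb orbits, and $\inf_0(\alpha)$ the infimum over the contractible ones. A \textbf{Reeb link} is a finite collection of closed Reeb orbits, which need be neither simple nor distinct. Its \textbf{total action} is the sum of their periods. We write $\inf_2(\alpha)$ for the infimum of the total actions of nullhomologous Reeb links with \emph{at least two} members. Thus $2\inf(\alpha)\leq\inf_2(\alpha)$.
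\end{nota}

Star-shaped domains are always compact, with smooth boundary transverse to the radial vector field.

\begin{defn}
The cobordism $(W,\omega)$ is a \textbf{shell} if there are a star-shaped domain $V\subset\C^2$ and a symplectic embedding $\iota\colon V\to\Int D^4$ such that $(W,\omega)$ is symplectomorphic to $D^4\setminus\iota(\Int V)$, with $\alpha_-$ corresponding to $\lambda_{\st}|_{T\partial V}$.
\end{defn}

For a shell we have $M_+=\emptyset$ and $(M_-,\xi_-)\cong(S^3,\xi_{\st})$. By the disc theorem, a shell is diffeomorphic to $[0,1]\times S^3$.

\begin{thm}[The shell theorem]\label{t:shell}
If $(W,\omega)$ satisfies {\rm (C1)} to {\rm (C5)}, then one of the following holds:
\begin{itemize}
\item[(i)] $\inf_2(\alpha_-)<\pi$, and in particular $\inf(\alpha_-)<\pi/2$;
\item[(ii)] $(W,\omega)$ is symplectomorphic to $(D^4,\omega_{\st})$;
\item[(iii)] $(W,\omega)$ is a shell, and $\inf_0(\alpha_-)<\pi$.
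\end{itemize}
\end{thm}

In the exact case the short orbit can be taken to be contractible.

\begin{thm}[The exact shell theorem]\label{t:exact}
If in addition $\omega=\rmd\lambda$ with $\lambda|_{TM_-}=\alpha_-$, then $\inf_0(\alpha_-)<\pi/2$, or one of {\rm (ii)} and {\rm (iii)} holds.
\end{thm}

These theorems contain the two ball theorems of~\cite{geze13}. The following examples show that the constants are optimal.

\begin{exs}\label{e:sharp}
Fix $0<a<\pi/2$.

(1) Two disjoint balls of capacity $a$ embed symplectically into $\Int D^4$, see~\cite{tray95}. Since $H^1(S^3)=0$, their complement satisfies the hypotheses of Theorem~\ref{t:exact}, with $\inf_0(\alpha_-)=a$. It is neither a ball nor a shell.

(2) Here is an example with connected concave boundary. Put $x=\pi|z_1|^2-\pi/2$ and $y=\pi|z_2|^2$, and let $\theta_1,\theta_2\in\R/\Z$ be the angular coordinates. On $\{z_1\neq0\}$ the form $x\,\rmd\theta_1+y\,\rmd\theta_2$ is a smooth primitive of $\omega_{\st}$, with Liouville vector field $x\,\partial_x+y\,\partial_y$. Choose a smooth convex domain $\Delta\subset\R^2$ with
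\[ \{|x|+|y|\leq a\}\subset\Delta\subset\{|x|+|y|<\pi/2\}. \]
Then $V=\{(x,y)\in\Delta\}\subset\Int D^4$ is a Liouville domain diffeomorphic to $S^1\times D^3$. A closed Reeb orbit on $\partial V$ with $y=0$ has period at least $|x|\geq a$. If $y>0$, the pair $(m,n)\neq0$ of its winding numbers is an outer normal of $\Delta$ at $(x,y)$. Its period is therefore
\[ mx+ny=\max_{(x',y')\in\Delta}(mx'+ny')\geq a. \]
So $D^4\setminus\Int V$ satisfies (C1) to (C5), with $M_-=S^1\times S^2$ and $\inf(\alpha_-)\geq a$.
\end{exs}

We shall use the following theorem of Gromov~\cite{grom85}, see \cite[Theorem~9.4.2]{mcsa04}.

\begin{thm}[Gromov]\label{t:gromov}
Let $U$ be a compact connected symplectic $4$-manifold with $H_2(U)=0$. If a collar of $\partial U$ is symplectomorphic to a collar of the boundary in a star-shaped domain $V\subset\C^2$, then $U$ is symplectomorphic to~$V$.
\end{thm}

\section{Corollaries of the shell theorems}\label{s:cors}

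\subsection{Topology of cobordisms}
Minimality plays no role in statements that concern only the boundary.

\begin{cor}
Let $(W,\omega)$ satisfy {\rm (C2)} to {\rm (C5)}, with $M_-\neq\emptyset$. If $\inf(\alpha_-)\geq\pi/2$, then $M_+$ is empty, $M_-$ is a single $3$-sphere, and $\xi_-$ is tight.
\end{cor}

\begin{proof}
Blow down exceptional spheres until (C1) holds, and apply Theorem~\ref{t:shell}.
\end{proof}

\subsection{Hypersurfaces of contact type}
Write $B^4_r$ for the open ball of radius~$r$. A hypersurface of contact type is equipped with the contact form induced by a transverse Liouville vector field. It is of restricted contact type if that vector field is defined on all of~$\R^4$.

\begin{cor}\label{c:hyper}
Let $(M,\alpha)\subset B^4_r$ be a closed connected hypersurface of contact type, and suppose that the compact domain $U$ it bounds is not symplectomorphic to a star-shaped domain. Then
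\[ \inf(\alpha)<\frac{\pi r^2}{2}\qquad\text{and}\qquad\inf(\alpha)\leq\frac{\pi}{5}\diam(M)^2. \]
For restricted contact type, the same estimates hold for $\inf_0(\alpha)$.
\end{cor}

\begin{proof}
Rescale so that $r=1$, and set $W=D^4\setminus\Int U$. If $M$ were a convex boundary component of $W$, Theorem~\ref{t:shell} with $M_-=\emptyset$ would make $W$ a ball. So $M$ is concave. If $W$ were a shell, then $M\cong S^3$, hence $H_2(U)=0$, and Theorem~\ref{t:gromov} would identify $U$ with a star-shaped domain. The first estimate now follows from the shell theorems. The second follows from the first, because by Jung's theorem~\cite{jung01} a translate of $M$ lies in $B^4_r$ whenever $r^2>\frac25\diam(M)^2$.
\end{proof}

For arbitrary hypersurfaces, the estimate in~\cite{geze13} has the constant $2\pi/5$.

\subsection{A capacity}
For a symplectic $4$-manifold $(U,\omega)$, let $c'(U,\omega)$ be the supremum of $\inf(\alpha)$ over all closed connected contact type hypersurfaces $(M,\alpha)\subset U$ not diffeomorphic to~$S^3$. This invariant is monotone under symplectic embeddings and scales linearly with~$\omega$. Put $Z=\{|z_2|<1\}\subset\C^2$.

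\begin{cor}
We have $c'(B^4_1)=\pi/2$ and $c'(Z)=\pi$.
\end{cor}

\begin{proof}
The first equality follows from Corollary~\ref{c:hyper} and Example~\ref{e:sharp}(2). The inequality $c'(Z)\leq\pi$ is part of \cite[Section~4.2]{geze12}. For the converse, repeat Example~\ref{e:sharp}(2) with $a<\pi$, $x=\pi|z_1|^2-\pi$ and $\Delta\subset\{|x|+|y|<\pi\}$.
\end{proof}

\section{Proof of the shell theorems}\label{s:proof}

We prove both theorems at once, and refer to the setting of Theorem~\ref{t:exact} as the exact case. Assume that $\inf_2(\alpha_-)\geq\pi$, or $\inf_0(\alpha_-)\geq\pi/2$ in the exact case. We have to establish (ii) or~(iii).

\subsection{A perturbation and a cap}\label{ss:cap}
Write $M=M_-$ and fix $c\in(0,\varepsilon)$. Choose a function $f$ on $M$ that is $C^\infty$-close to $c$ and such that $\alpha=\rme^f\alpha_-$ is non-degenerate. If $f$ is close enough to $c$, the following holds.
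\begin{itemize}
\item[(H)] No nullhomologous Reeb link of $\alpha$ with at least two members has total action $\leq\pi$. In the exact case we require instead that no contractible orbit has period $\leq\pi/2$.
\end{itemize}
Indeed, otherwise we could let $f$ tend to $c$ and apply the Arzel\`a--Ascoli theorem, the periods being uniformly bounded away from zero. This would give a link of $\alpha_-$ of the same type with total action at most $\rme^{-c}\pi$, respectively a contractible orbit of period at most $\rme^{-c}\pi/2$. In the same way, if $\inf(\alpha_-)\geq\pi$, we arrange that $\inf(\alpha)>\pi$.

Removing the part of the collar below the graph of $f$ changes neither the diffeomorphism type of $W$ nor our hypotheses. Until the last step of the proof we work with this smaller cobordism, still called $W$, and with a collar $[0,\varepsilon)\times M$ adapted to~$\alpha$.

Attach $(-\infty,0]\times M$ to $W$, and collapse the Hopf circles in $S^3$. In the resulting manifold $X$, the image of $S^3$ is a sphere $\ell$ of area~$\pi$. It has a neighbourhood $\NN$ that is identified symplectically with a neighbourhood $\{|w|>\rho\}\cup\ell$ of the line at infinity in $\CP^2=\C^2\cup\ell$, with its Fubini--Study form. Set
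\[ Y=X\setminus(\ell\cup M_+). \]
This is a connected manifold without boundary, homotopy equivalent to~$W$. We extend the coordinate $s$ on $(-\infty,0]\times M$ by zero to a continuous function on~$X$.

Let $\TT$ be the set of smooth functions $\tau\colon(-\infty,\varepsilon)\to\R^+$ that have positive derivative and agree with the exponential function on $[0,\varepsilon)$. Extending $\omega$ by $\rmd(\tau\alpha)$ defines a symplectic form $\omega_\tau$ on~$X$. As in \cite[Section~4]{geze13}, choose an almost complex structure $J$ compatible with all $\omega_\tau$ such that:
\begin{itemize}
\item[(J1)] On $\NN$ it is the complex structure of $\CP^2$.
\item[(J2)] On $(-\infty,\varepsilon)\times M$ it is translation invariant, preserves $\ker\alpha$, and sends $\partial_s$ to the Reeb vector field.
\item[(J3)] It preserves $\xi_+$. Then $M_+$ is $J$-convex, and by the maximum principle all non-constant holomorphic spheres avoid a fixed collar of~$M_+$.
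\item[(J4)] Every simple holomorphic sphere in $Y$ is regular, and hence has $c_1\geq1$.
\end{itemize}
Condition (J4) holds for a generic choice of $J$ outside the three prescribed regions, since by the maximum principle no sphere in $Y$ lies entirely in one of them.

\subsection{The space of lines}
A $J$-holomorphic sphere homologous to $\ell$ is simple, because $\ell\cdot\ell=1$. It is embedded by the adjunction formula, and regular by automatic transversality~\cite{hls97}. These spheres, taken without parametrisation, therefore form a $4$-dimensional manifold. Let $\Omega$ be the component containing $\ell$, and put $\Omega^*=\Omega\setminus\{\ell\}$. The elements of $\Omega$ are called \textbf{lines}. By positivity of intersections, two distinct lines meet in exactly one point, and they do so transversely.

Each $L\in\Omega^*$ meets $\ell$ in a point $p(L)$. The remainder $L^\circ=L\setminus\{p(L)\}$ lies in $Y$ and is biholomorphic to~$\C$. It thus has a canonical affine structure, and we can speak of convex subsets of~$L^\circ$. The $L^\circ$ are the fibres of a bundle $A\to\Omega^*$ of affine lines, with evaluation map $\ev\colon A\to Y$. Let $\Lambda\to\Omega^*$ be the associated complex line bundle of translations.

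Let $\dual$ be the projective plane dual to $\CP^2$. Send $L\in\Omega^*$ to the projective line tangent to $L$ at $p(L)$, and send $\ell$ to itself. The lines near $\ell$ are precisely the projective lines near $\ell$, so this map $\Omega\to\dual$ is the identity there. It is continuous, and it is injective because distinct lines are never tangent. By invariance of domain we may, and shall, \emph{regard $\Omega$ as an open subset of~$\dual$}. In particular, $\Omega$ is oriented.

The fibre $\Lambda_L$ is dual to $T_{p(L)}L$, which is isomorphic to the fibre of the normal bundle of $\ell$ at $p(L)$. Moreover, $L\mapsto p(L)$ is the restriction of the linear projection $\dual\setminus\{\ell\}\to\ell$. Hence
\begin{equation}\label{e:c1}
c_1(\Lambda)=-h|_{\Omega^*},
\end{equation}
where $h$ is the positive generator of $H^2(\dual)$.

The \textbf{depth} of a line is $d(L)=-\min_Ls\geq0$. It depends continuously on~$L$. The next proposition is proved in Section~\ref{s:compact}.

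\begin{prop}\label{p:compact}
{\rm (a)} For every $R$, the set $\{d\leq R\}\subset\Omega$ is compact.

{\rm (b)} For every $r>0$ there is an $R>0$ such that, for all $L\in\Omega^*$, the convex hull of $L\cap\{s\leq-R\}$ in $L^\circ$ is contained in $\{s\leq-r\}$.

{\rm (c)} If $d$ is unbounded, then $\inf(\alpha)\leq\pi$.
\end{prop}

\subsection{A point on every line}

\begin{prop}\label{p:b}
There is a continuous map $b\colon\Omega^*\to Y$ with $b(L)\in L^\circ$ such that:
\begin{itemize}
\item[(b1)] for $L$ near $\ell$, the point $b(L)$ is the point of $L^\circ\subset\C^2$ closest to the origin;
\item[(b2)] $s(b(L))\to-\infty$ as $d(L)\to\infty$.
\end{itemize}
The map $b$ is proper and has degree $\pm1$.
\end{prop}

\begin{proof}
The set $\{(L,z)\in A\colon s(z)<1-d(L)\}$ is open and meets every fibre, so it admits local sections. Near $\ell$, where $d=0$, use the section described in~(b1). Patch these sections by a partition of unity, using the affine structure, and leave the one from (b1) unchanged close to~$\ell$. Then $b(L)$ lies in the convex hull of $L\cap\{s<1-d(L)\}$. Proposition~\ref{p:compact}(b) gives~(b2).

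Consider a sequence that leaves every compact subset of $\Omega^*$. By Proposition~\ref{p:compact}(a), it has a subsequence that either converges to $\ell$ or has $d\to\infty$. The image of this subsequence under $b$ tends to $\ell$ in the first case, and down the cylindrical end in the second. So $b$ is proper, and only lines near $\ell$ are mapped to points near~$\ell$. On such lines $b$ is a homeomorphism onto a set $\{|w|>\rho'\}$, with inverse $w\mapsto w+w^\perp$. Hence the degree is~$\pm1$.
\end{proof}

\begin{lem}\label{l:ray}
Let $K$ be a compact space and $g\colon K\to\Omega^*$ a map such that $g^*\Lambda$ has a nowhere vanishing section. Then $b\circ g$ is homotopic in $Y$ to a map into $\NN\setminus\ell\simeq S^3$.
\end{lem}

\begin{proof}
If $v$ is such a section, consider the homotopy $\ev(b\circ g+tv)$, $t\geq0$. It stays in $Y$, and it converges uniformly to $p\circ g$ as $t\to\infty$.
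\end{proof}

\subsection{The topology of $W$}
Recall that a proper map of degree $\pm1$ between connected oriented manifolds is surjective, and induces surjections on the fundamental group and on homology.

\begin{prop}\label{p:W}
We have $M_+=\emptyset$, $\pi_1(W)=1$ and $H_2(W)=0$.
\end{prop}

\begin{proof}
The map $b$ is onto, but misses a collar of $M_+$. So $M_+=\emptyset$. The bundle $\Lambda$ is trivial over every loop, so by Lemma~\ref{l:ray} the surjection $b_*\colon\pi_1(\Omega^*)\to\pi_1(Y)$ is trivial.

Now let $S\to\Omega^*$ be a map from a closed connected oriented surface. The corresponding lines form a $2$-sphere bundle over $S$, with sections given by $b$ and~$p$. The second homology of its total space is generated by the fibre and the section~$p$, and both evaluate to multiples of $[\ell]$ in $H_2(X)$. Thus $b_*[S]=m[\ell]$ in $H_2(X)$ for some~$m$. Since $b$ avoids $\ell$, we have $m=0$. The map $H_2(Y)\to H_2(X)$ is injective, because $H_3(X,Y)\cong H_1(\ell)=0$. So the surjection $b_*\colon H_2(\Omega^*)\to H_2(Y)$ is zero.
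\end{proof}

If $M=\emptyset$, Theorem~\ref{t:gromov} now gives alternative~(ii). From here on we assume $M\neq\emptyset$, and denote its components by $M_1,\ldots,M_k$. Their classes in $H_3(Y)$ are linearly independent, and they add up to $[S^3]$.

Let $\Sigma_0=\{w+w^\perp\colon|w|=\rho''\}$, with $\rho''$ large. This is a small $3$-sphere around $\ell$ in $\Omega$, and (b1) gives
\begin{equation}\label{e:class}
b_*[\Sigma_0]=\pm[S^3]=\pm\bigl([M_1]+\dots+[M_k]\bigr).
\end{equation}
By (b2) and Proposition~\ref{p:compact}(a), the set
\[ Q=\{\ell\}\cup\{L\in\Omega^*\colon s(b(L))=0\} \]
is compact. The map $b$ sends $\Omega\setminus Q$ into $(-\infty,0)\times M$.

\begin{prop}\label{p:connected}
The manifold $M$ is connected.
\end{prop}

\begin{proof}
Choose a smooth compact domain in $\Omega$ that contains $Q$ in its interior. Its boundary is homologous to $\Sigma_0$ in $\Omega^*$. Split this boundary as $\Sigma_1\sqcup\dots\sqcup\Sigma_k$, where $b(\Sigma_i)\subset(-\infty,0)\times M_i$. By~\eqref{e:class} we have $b_*[\Sigma_i]=\pm[M_i]$.

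Suppose that $k\geq2$. We claim that $h|_{\Sigma_i}$ is not a torsion class. Otherwise, by~\eqref{e:c1}, some power $\Lambda^{\otimes m}$ with $m\geq1$ has a nowhere vanishing section over $\Sigma_i$. The $m$th roots of this section form an $m$-sheeted covering of $\Sigma_i$, over which $\Lambda$ has a tautological nowhere vanishing section. By Lemma~\ref{l:ray}, the class $m[M_i]$ is then a multiple of $[S^3]$. This is impossible for $k\geq2$.

Consequently, each $\Sigma_i$ contains a $2$-cycle that is non-zero in $H_2(\dual)\cong\Z$. Any two such cycles intersect, whereas $\Sigma_1\cap\Sigma_2=\emptyset$.
\end{proof}

\subsection{Pencils}
For $p\in\ell$, let $p^*\subset\dual$ be the $2$-sphere of projective lines through~$p$. Its open subset $F_p=\Omega\cap p^*$ is the set of all lines through $p$, and it is closed in~$\Omega$. Distinct lines in $F_p$ meet only at~$p$. By invariance of domain,
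\begin{equation}\label{e:emb}
\ev\colon A|_{F_p\setminus\{\ell\}}\longrightarrow Y\quad\text{is an open embedding.}
\end{equation}

\begin{prop}\label{p:pencil}
Each $F_p$ is diffeomorphic to $\R^2$.
\end{prop}

\begin{proof}
It suffices to show that $F_p$ is connected, and that $p^*\setminus F_p$ is non-empty and connected. Intersection numbers in this proof are taken modulo~$2$.

Suppose that $F$ is a component of $F_p$ not containing $\ell$. Then $F$ is closed in $\Omega$, so $b|_F\colon F\to X$ is proper by (b2) and Proposition~\ref{p:compact}(a). It defines a locally finite $2$-cycle in $X$ that is disjoint from~$\ell$. By~\eqref{e:emb}, this cycle meets a given line $L_0\in F$ in exactly one point, in the way a section meets a fibre. Its intersection numbers with the homologous cycles $\ell$ and $L_0$ are thus $0$ and $1$, a contradiction.

Suppose that $F_p=p^*$. Then the union of the lines through $p$ is compact. By~\eqref{e:emb}, its intersection with $Y$ is open as well as closed, so this union is all of~$X$. But $X$ is not compact.

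Finally, suppose that $p^*\setminus F_p$ is disconnected. Then there is an embedded circle $C\subset F_p\setminus\{\ell\}$ with points of $p^*\setminus F_p$ on both sides. Choose an open arc in $F_p\setminus\{\ell\}$ that crosses $C$ once, transversely, and converges to points outside $\Omega$ at both ends. Its image under $b$ is a path in $Y$ both of whose ends run down the cylindrical end. By~\eqref{e:emb}, this path crosses the compact $3$-cycle $\bigcup_{L\in C}L$ exactly once. Since $M$ is connected, we can truncate the path and close it up far below this cycle. We obtain a loop in $Y$ with non-zero intersection number with a cycle in~$X$. This contradicts $\pi_1(Y)=1$.
\end{proof}

The next lemma is related to the results of Meigniez~\cite{meig02} on submersions with Euclidean fibres. We give a direct proof.

\begin{lem}\label{l:sphere}
The sphere $\Sigma_0$ is isotopic in $\Omega^*$ to a sphere disjoint from~$Q$.
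\end{lem}

\begin{proof}
Blowing up $\dual$ at the point $\ell$ gives a bundle over $\ell$ with fibres~$p^*$. The set $\Omega$ becomes an open subset $\widehat\Omega$ with fibres $F_p$, and we regard $Q$ as a compact subset of~$\widehat\Omega$. The small ball bounded by $\Sigma_0$ becomes a closed disc bundle $N$ around the exceptional curve. We use unitary local trivialisations with fibre $\C\cup\{\infty\}$, in which $N=\{|z|\leq1\}$.

Given a compact set $Q'\subset\widehat\Omega$ and an open set $B\subset\ell$, a \emph{contraction of $Q'$ over $B$} is a vertical vector field defined over $B$ with three properties: it equals $-z$ on $N$; its support is relatively compact in $\widehat\Omega$; and its flow moves $Q'|_B$ into $\Int N$ in finite time. Every $p\in\ell$ has a neighbourhood over which there is such a contraction. To see this, use Proposition~\ref{p:pencil} to identify $F_p$ with $\C$ by a diffeomorphism equal to the identity on the unit disc. Cut off the vector field $-z$ outside a large disc, and use the same vector field in all nearby fibres.

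We now make three successive choices.
\begin{itemize}
\item[-] Triangulate $\ell$ so finely that each closed triangle lies in the domain of a contraction of $Q$. Let $Q_1\supset Q$ be a compact set containing the supports of these contractions.
\item[-] Subdivide the edges so finely that each closed edge lies in the domain of a contraction of $Q_1$. Let $Q_2\supset Q_1$ be a compact set containing the supports of these contractions.
\item[-] Choose contractions of $Q_2$ over disjoint discs around the vertices of the subdivided graph.
\end{itemize}
Next choose cut-off functions on $\ell$, supported in the domains of these contractions, in the opposite order. Those for the vertices equal $1$ near the vertices. Those for the edges have disjoint supports and equal $1$ near the remaining parts of the edges. Those for the triangles are supported in the open triangles and equal $1$ on all that is left. Multiply the contractions by these functions.

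Apply, for a sufficiently long time, first the flows belonging to the triangles, then those for the edges, and then those for the vertices. The image of $Q$ lies in $Q_1$ after the first step, and in $Q_2$ after the second. All the flows map $\Int N$ into itself. Hence their composition $\varphi$ satisfies $\varphi(Q)\subset\Int N$. The flows fix the exceptional curve, so $\varphi^{-1}(\Sigma_0)$ is the required sphere.
\end{proof}

\begin{proof}[Proof of the shell theorems]
The map $b$ sends the sphere from Lemma~\ref{l:sphere} into $(-\infty,0)\times M$. By~\eqref{e:class}, the induced map $S^3\to M$ has degree~$\pm1$. So $M$ is simply connected, and $M\cong S^3$ by Perelman's theorem, see~\cite{moti07}. By Proposition~\ref{p:W}, $W$ is a strong symplectic cobordism from $(M,\xi_-)$ to $(S^3,\xi_{\st})$ with $H_1(W)=H_2(W)=0$.

To see that $\xi_-$ is tight, we use monopole Floer homology with coefficients in $\Z/2$. Echeverria~\cite{eche20} has shown that the map on $\widetilde{\vphantom{H}}\!\!\check{HM}$ induced by a strong symplectic cobordism, turned around and equipped with its canonical spin$^c$ structure, sends the contact invariant of the convex end to that of the concave end. The invariant is non-zero for $\xi_{\st}$, and it vanishes for overtwisted structures, see \emph{loc.\ cit}. A cobordism between $3$-spheres with $b_1=b_2=0$ induces an isomorphism of degree zero on $\overline{HM}$, see \cite[Section~39]{krmr07}. For $S^3$, the group $\check{HM}$ is the quotient of $\overline{HM}$ by its part of negative degree. So the map on $\check{HM}$ is an isomorphism, too. The invariant of $\xi_-$ is therefore non-zero, and $\xi_-$ is tight. By Eliashberg's classification~\cite{elia92}, $(M,\xi_-)\cong(S^3,\xi_{\st})$.

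We now return to the original cobordism and its contact form~$\alpha_-$. Every contact form for $\xi_{\st}$ is induced by $\lambda_{\st}$ on the boundary of a star-shaped domain. Let $V$ be such a domain for $\alpha_-$, and glue it to $W$ along the Liouville collars. The manifold $V\cup W$ has $H_2=0$ and is standard near its boundary. By Theorem~\ref{t:gromov} it is symplectomorphic to $D^4$, so $W$ is a shell.

It remains to estimate the period. Since $b$ is onto, the depth is unbounded, and Proposition~\ref{p:compact}(c) gives $\inf(\alpha)\leq\pi$. By our choice of $\alpha$ in Section~\ref{ss:cap}, this implies $\inf(\alpha_-)<\pi$. As every loop in $M$ is contractible, (iii) follows.
\end{proof}

\section{The Hofer energy}\label{s:energy}

The Hofer energy of a holomorphic curve $L$ in $X$ is $\sup_{\tau\in\TT}\int_L\omega_\tau$.

\begin{lem}\label{l:energy}
Every line $L$ has Hofer energy $\pi$. If $-r<0$ is a regular value of $s|_L$, then
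\[ \int_{L\cap\{s=-r\}}\alpha\leq\pi, \]
where the level set is oriented as the boundary of $L\cap\{s\leq-r\}$.
\end{lem}

\begin{proof}
Since $L$ is homologous to $\ell$, we have $\int_L\omega_\tau=\pi$ for each $\tau\in\TT$. The integrand is non-negative, so Stokes's theorem gives
\[ \tau(-r)\int_{L\cap\{s=-r\}}\alpha=\int_{L\cap\{s\leq-r\}}\omega_\tau\leq\pi. \]
The value $\tau(-r)$ can be chosen arbitrarily close to~$1$.
\end{proof}

\section{Compactness}\label{s:compact}

In this section we prove Proposition~\ref{p:compact}. Part (a) follows the treatment of sphere bubbles in \cite[Section~6]{geze13}.

\begin{proof}[Proof of Proposition~\ref{p:compact}(a)]
Lines of bounded depth lie in a compact subset of $X\setminus M_+$. So any sequence of such lines has a subsequence that Gromov-converges to a stable map. Let $C_0,\ldots,C_n$ be the distinct simple spheres underlying its non-constant components, so that $[\ell]=\sum m_i[C_i]$ with $m_i\geq1$. Every $C_i$ that meets $\ell$ contributes positively to $\ell\cdot\ell=1$. So exactly one of them does, say $C_0$, and $m_0=1$. If $n=0$, the limit is a line.

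Suppose that $n\geq1$. We have $0=C_1\cdot\ell=\sum m_i\,C_1\cdot C_i$, and $C_1$ meets some other $C_i$. Hence $C_1\cdot C_1<0$. The adjunction inequality says that $C_1\cdot C_1\geq c_1(C_1)-2$, with equality only for embedded spheres. By (J4), $C_1$ is thus an embedded sphere in $Y$ of self-intersection~$-1$.

Choose an increasing diffeomorphism $\psi\colon(-\infty,\varepsilon)\to(0,\varepsilon)$ equal to the identity near~$\varepsilon$. It defines an embedding $Y\to W$ under which $\omega$ pulls back to a form taming $J$, namely $\rmd(\rme^\psi\alpha)$ on the cylindrical part. The image of $C_1$ contradicts~(C1).
\end{proof}

Now let $(L_\nu)$ be a sequence of lines with $d(L_\nu)\to\infty$. By Lemma~\ref{l:energy} and the compactness theorem \cite[Theorem~10.2]{behwz03}, a subsequence converges to a connected holomorphic building of arithmetic genus zero. This building has a main level in $X$ and lower levels in $\R\times M$. We use two features of the convergence. On compact parts of the main level away from the nodes, the maps and the conformal structures converge smoothly. Moreover, the maps converge uniformly if we compactify $X$ by adding $\{-\infty\}\times M$ and project the lower levels to this boundary.

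\begin{lem}\label{l:one}
The main level has exactly one puncture. The orbit at this puncture has period at most~$\pi$.
\end{lem}

\begin{proof}
The main level is non-empty, since each $L_\nu$ meets $\ell$. Let $\gamma_1,\ldots,\gamma_k$ be the orbits at its punctures, all of which are negative. As the building is connected and $d(L_\nu)\to\infty$, we have $k\geq1$. Letting first $\nu$ and then $r$ tend to infinity in Lemma~\ref{l:energy}, we see that the total action of $\gamma_1,\ldots,\gamma_k$ is at most~$\pi$. The projections of the lower levels to $M$ form a $2$-chain with boundary $\gamma_1+\dots+\gamma_k$. So (H) implies $k=1$.

In the exact case we argue as follows. The form $\omega_\tau$ has a primitive on $Y$ equal to $\tau\alpha$ on the cylindrical end. By Stokes's theorem, $Y$ contains no non-constant holomorphic curve that is closed or has only negative punctures. So every non-constant component of the main level meets~$\ell$. By positivity of intersections there is only one such component. Since the genus is zero, each $\gamma_i$ then bounds a disc made up of components of the lower levels, and is contractible in~$M$. If $k\geq2$, one of these orbits has period at most $\pi/2$, contrary to~(H).
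\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:compact}(b) and (c)]
Part (c) is contained in Lemma~\ref{l:one}. Suppose that (b) fails for some $r$. Then there are lines $L_\nu$ such that the convex hull of $L_\nu\cap\{s\leq-\nu\}$ is not contained in $\{s\leq-r\}$. In particular, $d(L_\nu)\to\infty$, and we pass to a subsequence converging to a building as above.

Identify a neighbourhood of the unique puncture of the main level conformally with $(-\infty,0]\times S^1$. Choose it so small that it contains no nodes and is mapped into $\{s<-r-1\}$. Fix a large number~$T$. For large $\nu$, the line $L_\nu$ contains an annulus $A_\nu\subset\{s<-r\}$ approximating $[-T,0]\times S^1$, both as a map and conformally. The complement of $A_\nu$ consists of two discs.

One of these discs, $D_\nu^+$, converges to the compact remainder of the main level. Hence $s$ is bounded from below on $A_\nu\cup D_\nu^+$, independently of~$\nu$. The other disc, $D_\nu^-$, converges to the rest of the half-cylinder together with the lower levels, and so lies in $\{s<-r\}$. It follows that $p(L_\nu)\in D_\nu^+$, and that for large $\nu$
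\[ L_\nu\cap\{s\leq-\nu\}\subset D_\nu^-\subset D_\nu^-\cup A_\nu\subset\{s<-r\}. \]

Every annulus in $\C$ whose modulus exceeds a universal constant contains a round circle separating its two boundary components \cite[Theorem~2.1]{mcmu94}. If $T$ was chosen large enough, this applies to $A_\nu\subset L_\nu^\circ\cong\C$. The round disc bounded by such a circle is convex, contains $D_\nu^-$, and is contained in $D_\nu^-\cup A_\nu$. This contradicts the choice of~$L_\nu$.
\end{proof}

\section{Liouville domains in higher dimensions}\label{s:higher}

When the concave boundary comes with a Liouville filling, the convexity argument above has a consequence in all dimensions.

\begin{thm}
Let $(V,\rmd\lambda)$ be a Liouville domain, not assumed to be connected, that embeds symplectically into the open unit ball in $\C^n$, $n\geq2$. Put $M=\partial V$ and $\alpha=\lambda|_{TM}$. If $\inf(\alpha)\geq\pi/2$, then $V$ is contractible. If moreover $n\geq3$ and $M$ is simply connected, then $V$ is diffeomorphic to a ball.
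\end{thm}

The constant is again optimal. In Example~\ref{e:sharp}(2), replace $z_2$ by $(z_2,\ldots,z_n)$ and $y\,\rmd\theta_2$ by the standard Liouville form of $\C^{n-1}$. This gives Liouville domains diffeomorphic to $S^1\times D^{2n-1}$ with $\inf(\alpha)\geq a$, for any $a<\pi/2$.

\begin{proof}
After enlarging and perturbing $V$ as in Section~\ref{ss:cap}, we may assume that $\alpha$ is non-degenerate and $\inf(\alpha)>\pi/2$. Regard the ball as the complement of a hyperplane $H\subset\CP^n$. The Liouville flow provides collars $[-\nu,0]\times M\subset V$. The domain $V_\nu=V\setminus((-\nu,0]\times M)$ is a deformation retract of~$V$.

We stretch the neck. Choose compatible almost complex structures $J_\nu$ on $\CP^n$ that are standard near $H$, independent of $\nu$ outside $V$, and cylindrical on $[-\nu,0]\times M$. On $V_\nu$, identified with $V$ by the Liouville flow, we take them to be generic and convergent as $\nu\to\infty$. Choose a generic point $x_\nu\in\Int V_\nu$.

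The class of a projective line has minimal area, so $J_\nu$-spheres in this class are simple and do not bubble. Those passing through $x_\nu$, with a marked point mapped to $x_\nu$, form a closed oriented manifold of dimension $2n-2$. The evaluation map $\ev$ from the universal curve over this manifold to $\CP^n$ has degree~$1$, which is the Gromov--Witten count of lines through two points~\cite{grom85,mcsa04}. Each of these spheres meets $H$ exactly once, and the complement of that point in its domain is an affine line.

We claim that for large $\nu$, and for every such sphere $u$, the convex hull of $u^{-1}(V_\nu)$ is mapped into~$V$. Otherwise a sequence of counterexamples converges to a building, by \cite[Theorem~10.3]{behwz03}. Its top level has at least one puncture, since the spheres meet both $H$ and $V_\nu$. Because $\lambda$ is a primitive on all of $V$, the proof of Lemma~\ref{l:energy} bounds the total action at these punctures by~$\pi$. So there is exactly one puncture. As in the proof of Proposition~\ref{p:compact}(b), an annulus of large modulus near this puncture yields a round disc that contains $u^{-1}(V_\nu)$ and is mapped into~$V$. This proves the claim.

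Fix a large $\nu$ and put $U=\ev^{-1}(\Int V_\nu)$. The map $\ev\colon U\to\Int V_\nu$ is proper and has degree $1$ over each component. Moving every point of $U$ along the straight segment to the marked point gives, by the claim, a homotopy in $V$ from this map to the constant map~$x_\nu$. So $\ev\colon U\to\Int V_\nu$ is nullhomotopic. Since it is onto, $V_\nu$ is connected. Since it lifts to the universal cover and has degree $1$, that cover is trivial. Since it is surjective on homology, $V_\nu$ is acyclic. Hence $V$ is contractible. The last assertion follows from the $h$-cobordism theorem.
\end{proof}

\end{document}
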